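\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\pt}{\mathbin{\widehat\otimes}}

\begin{document}
\title[Jordan and Lie derivations of amenable algebras]{Jordan and Lie derivations of amenable Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson proved that every continuous Jordan derivation from a symmetrically amenable Banach algebra into a Banach bimodule is a derivation, and that every continuous Lie derivation is the sum of a derivation and a center-valued trace. We show that both theorems fail for amenable Banach algebras, even for unital semisimple ones. The proof rests on the construction of an amenable Banach algebra that is supercommutative but not commutative. As further applications, we show that amenability is not preserved by isometric Jordan isomorphisms, and we answer a question of Ghahramani and Zamani on symmetric approximate diagonals.
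\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra and let $X$ be a Banach $A$-bimodule. Write $[x,y]$ for $xy-yx$. A linear map $D:A\to X$ is called a {\em Jordan derivation} if
$$D(x^2)=D(x)x+xD(x)$$
for all $x\in A$, and a linear map $L:A\to X$ is called a {\em Lie derivation} if
$$L([x,y])=[L(x),y]+[x,L(y)]$$
for all $x,y\in A$. Derivations are of both kinds. A Lie derivation is {\em standard} if it is the sum of a derivation and a center-valued trace, that is, a linear map into the center of $X$ that vanishes on commutators.

Under what conditions on $A$ are all Jordan derivations derivations, and all Lie derivations standard? For $X=A$, the Jordan part of this question was settled for prime rings by Herstein \cite{H}, for continuous maps on semisimple Banach algebras by Sinclair \cite{S}, and for semiprime rings by Cusack \cite{C} (the rings being $2$-torsion free). For general bimodules, the fundamental results are due to Johnson \cite{J2}. A Banach algebra is amenable if and only if it has a bounded approximate diagonal \cite{J1}, and it is called {\em symmetrically amenable} if it has one that consists of symmetric tensors. Johnson showed that every continuous Jordan derivation from a symmetrically amenable Banach algebra into a Banach bimodule is a derivation \cite[Theorem 6.2]{J2}, and that every continuous Lie derivation is standard \cite[Theorem 9.2]{J2}.

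These theorems, which date from 1996, leave open whether amenability alone is enough. The usual examples of amenable algebras that are not symmetrically amenable, the Cuntz algebras, do not decide the matter, since Johnson obtained both conclusions for all C$^*$-algebras. Much of the later work has dealt with the removal of the continuity assumption \cite{ABV, AMV, PR}. Ghahramani and Zamani proved versions of Johnson's theorems for unbounded symmetric approximate diagonals \cite{GZ1}. In \cite{GZ2} they took up the question of extending the theorems to amenable algebras, and did so for the bimodules in which one of the two actions is given by a character.

We will show that {\em neither theorem extends to amenable Banach algebras}. There is a separable Banach algebra $A$, with an approximate diagonal bounded by $1$, that has a continuous Jordan derivation $A\to A$ which is not a derivation and a continuous Lie derivation $A\to A$ which is not standard. If one allows maps into a bimodule, the algebra can be chosen unital, semisimple, and amenable.

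Grassmann algebras are a familiar source of nonstandard Jordan maps; see \cite[Section 3]{B} and \cite[Example 2.13]{BZ}. Our task is to reconcile their multiplication rule with amenability. We construct a supercommutative Banach algebra with an approximate identity of the form $u=\frac1N\sum_{i=1}^Ne_if_i$, where the $e_i$ and $f_i$ are odd elements of norm at most $1$. An approximate diagonal is then obtained by averaging the tensors
$$\frac12\,u\otimes u+\frac1{4N}\sum_{i=1}^N(e_i\otimes f_i-f_i\otimes e_i),$$
of which one half is symmetric and the other half is skew-symmetric. The algebra is radical. The first amenable radical Banach algebra was found by Runde \cite{Ru1}, and the first commutative one by Read \cite{Re}. We follow Read's general plan of forming a chain of isometric extensions of finite-dimensional algebras, but we do not need his results.

Section \ref{s2} contains the two extension lemmas on which everything else depends. The algebra is constructed in Section \ref{s3}. In Section \ref{s4} we obtain the counterexamples to the extensions of Johnson's theorems, along with two consequences for Jordan isomorphisms. In Section \ref{s5} we show that an amenable Banach algebra with an unbounded symmetric approximate diagonal need not be symmetrically amenable. This answers a question from \cite{GZ1}.

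\section{Extensions of finite-dimensional supercommutative algebras}\label{s2}

All algebras in this paper are associative and complex. An algebra $B$ is {\em supercommutative} if it has a $\mathbb Z_2$-grading $B=B_0\oplus B_1$ such that the elements of $B_0$ are central and any two elements of $B_1$ anticommute. Elements of $B_0$ are called {\em even}, elements of $B_1$ are called {\em odd}, and both are called {\em homogeneous}. Odd elements have square zero. We write $x=x_0+x_1$ for the decomposition of $x\in B$, and $\sigma$ for the automorphism $x\mapsto x_0-x_1$. For all $x,y\in B$ we have
\begin{equation}\label{sc}
x^2=x_0^2+2x_0x_1\quad\mbox{and}\quad [x,y]=2x_1y_1.
\end{equation}

\begin{definition}
A {\em supercommutative Banach algebra} is a Banach algebra with a grading as above for which $\sigma$ is an isometry. By $\F$ we denote the class of all finite-dimensional unital supercommutative Banach algebras with $\|1\|=1$. An {\em extension} of $B\in\F$ is an algebra $B'\in\F$ that contains $B$ isometrically as a graded subalgebra with the same unity.
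\end{definition}

In a supercommutative Banach algebra, the projections $x\mapsto x_0$ and $x\mapsto x_1$ are contractive.

\begin{example}\label{gr}
A Grassmann algebra on finitely many generators, with the $\ell^1$-norm relative to the basis of monomials, belongs to $\F$. It is not amenable. In fact, no $B\in\F$ with $B_1\ne\{0\}$ is amenable, because an odd element generates an ideal of square zero and finite-dimensional amenable algebras are semisimple. Amenability will therefore appear only in the limit.
\end{example}

Both of our extensions will be normed by means of the following lemma.

\begin{lemma}\label{norm}
Let $B\in\F$, and let $C$ be a finite-dimensional supercommutative algebra containing $B$ as a graded subalgebra with the same unity. Let $S$ be a multiplicatively closed set of homogeneous elements of $C$ such that $1\in S$ and $S$ generates $C$ as a left $B$-module. Suppose that there is a left $B$-module map $P:C\to B$ satisfying
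$$P(1)=1\quad\mbox{and}\quad \|P(s)\|\le1\quad\mbox{for all $s\in S$.}$$
Then there exist an extension $B'$ of $B$ and a grading preserving homomorphism $C\to B'$ that is the identity on $B$ and maps $S$ into the closed unit ball.
\end{lemma}

\begin{proof}
Define a seminorm on $C$ by
$$\nu(c)=\inf\Bigl\{\sum_i\|b_i\|\,:\, c=\sum_i b_is_i,\ b_i\in B,\ s_i\in S\Bigr\},$$
where the sums are finite. The product $(bs)(b's')$ equals $bb'ss'$ if $s$ is even and $b\sigma(b')ss'$ if $s$ is odd. Hence $\nu$ is submultiplicative. From $\sigma(bs)=\pm\sigma(b)s$ we see that $\nu$ is $\sigma$-invariant.

Let $b\in B$. Since $1\in S$, we have $\nu(b)\le\|b\|$. Conversely, $b=\sum_ib_is_i$ implies $b=P(b)=\sum_ib_iP(s_i)$, and so $\|b\|\le\sum_i\|b_i\|$. Thus $\nu(b)=\|b\|$. The null space of $\nu$ is a graded ideal, and we take $B'$ to be the quotient of $C$ by this ideal.
\end{proof}

The first extension lemma provides approximate units that are averages of products of two odd elements.

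\begin{lemma}\label{odd}
Let $B\in\F$, let $\theta_1,\dots,\theta_k\in B_1$ have norm at most $1$, and let $0<\varepsilon<1$. Then some extension of $B$ contains odd elements $e_1,f_1,\dots,e_N,f_N$ of norm at most $1$ such that $u=\frac1N\sum_{i=1}^Ne_if_i$ satisfies
$$\|\theta_j-u\theta_j\|\le\varepsilon,\quad j=1,\dots,k.$$
\end{lemma}

\begin{proof}
Choose an integer $N>(2/\varepsilon)^{2k}$ and set $q=1-N^{-1/2}$. Let $\Lambda$ be the Grassmann algebra on the generators $e_1,f_1,\dots,e_N,f_N$. Let $C$ be the graded tensor product of $B$ and $\Lambda$. Thus, $C$ is the supercommutative algebra obtained by adjoining these odd generators to $B$, and it is a free left $B$-module on the monomials of $\Lambda$. Define $u\in\Lambda$ as in the statement.

For $I\subseteq\{1,\dots,N\}$ write $z_I=\prod_{i\in I}e_if_i$, with $z_\emptyset=1$. Let $\lambda$ be the linear functional on $\Lambda$ that satisfies $\lambda(z_I)=q^{|I|}$ and vanishes on all other monomials. We claim that
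\begin{equation}\label{one}
|\lambda((1-u)w)|\le 2N^{-1/2}
\end{equation}
for every monomial $w$. If $w$ is not one of the $z_I$, then for some $j$ it contains exactly one of $e_j$ and $f_j$. The same holds for each nonzero product $e_if_iw$, so the left-hand side of \eqref{one} is $0$. If $w=z_I$ and $|I|=m$, then
$$\lambda((1-u)w)=q^m-\frac{N-m}{N}q^{m+1}=q^m(1-q)+\frac{mq^{m+1}}N.$$
Since $mq^{m+1}\le\sum_{i\ge0}q^i=N^{1/2}$, both terms on the right lie between $0$ and $N^{-1/2}$. This proves \eqref{one}.

For $r\ge1$, the element $(1-u)^{r-1}w$ is a linear combination of monomials in which the absolute values of the coefficients add up to at most $2^{r-1}$. Therefore,
\begin{equation}\label{two}
|\lambda((1-u)^rw)|\le 2^rN^{-1/2}.
\end{equation}

Let $S$ consist of $0$ and all elements
$$s=\pm\varepsilon^{-r}\theta_{j_1}\cdots\theta_{j_r}(1-u)^rw,$$
where $0\le r\le k$, $j_1<\dots<j_r$, and $w$ is a monomial of $\Lambda$. As $u$ is central and $\theta_j^2=0$, the set $S$ is multiplicatively closed. Define $P:C\to B$ by $P(bw)=\lambda(w)b$. Then $P(1)=1$. If $r=0$, then $\|P(s)\|=|\lambda(w)|\le1$. If $1\le r\le k$, then \eqref{two} gives $\|P(s)\|\le(2/\varepsilon)^rN^{-1/2}\le1$. Since $S$ contains $e_i$, $f_i$, and $\varepsilon^{-1}(\theta_j-u\theta_j)$, Lemma \ref{norm} yields the desired extension.
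\end{proof}

An element $g$ of a unital supercommutative Banach algebra will be called a {\em symmetry} if it is even, $g^2=1$, and $\|g\|\le1$. The symmetries form an abelian group in which every finitely generated subgroup is finite. The second extension lemma approximates an even element of square zero by a linear combination of symmetries. Its proof uses the simplest of the bent functions of Rothaus \cite{Ro}.

\begin{lemma}\label{even}
Let $B\in\F$, let $x\in B_0$ satisfy $x^2=0$ and $\|x\|\le1$, and let $0<\varepsilon<1$. Then some extension of $B$ contains a linear combination $y$ of symmetries such that $\|x-y\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Set $\delta=\varepsilon^2/2$ and choose $n$ so that $2^{-n}\le\delta$. Let $H$ be the elementary abelian $2$-group with basis $g_0,g_1,h_1,\dots,g_n,h_n$. In the group algebra $\C H$, consider
$$t=g_0\prod_{i=1}^n\frac{1+g_i+h_i-g_ih_i}2.$$
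Each factor has square $1$, so $t^2=1$. Let $\tau:\C H\to\C$ be the coefficient of the identity element. The nonzero coefficients of $t$ are $\pm2^{-n}$, and the factor $g_0$ ensures that the identity does not occur in $t$. Thus,
\begin{equation}\label{flat}
\tau(t)=0\quad\mbox{and}\quad|\tau(th)|\le\delta\quad\mbox{for all $h\in H$.}
\end{equation}
In particular, $|\tau(t^jh)|\le1$ for all $j\ge0$ and $h\in H$.

Let $C=B\otimes\C H$, the elements of $H$ being even, and define $P:C\to B$ by
$$P(c)=(\mathrm{id}\otimes\tau)\bigl((1+\delta^{-1}xt)c\bigr).$$
This is a left $B$-module map because $x$ is central. Let
$$S=\{\varepsilon^{-r}(x-\delta t)^rh\,:\, r\ge0,\ h\in H\}.$$
By \eqref{flat}, $P(1)=1$, and $\|P(h)\|=\delta^{-1}|\tau(th)|\,\|x\|\le1$ for $h\ne1$.

Now let $r\ge1$. From $x^2=0$ and $t^2=1$ we obtain $(1+\delta^{-1}xt)(x-\delta t)=-\delta t$, and hence
$$(1+\delta^{-1}xt)(x-\delta t)^r=(-\delta t)^r+(r-1)x(-\delta t)^{r-1}.$$
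Consequently,
$$\bigl\|P\bigl(\varepsilon^{-r}(x-\delta t)^rh\bigr)\bigr\|\le\varepsilon^{-r}\bigl(\delta^r+(r-1)\delta^{r-1}\bigr).$$
The right-hand side equals $\varepsilon/2$ if $r=1$. If $r\ge2$, it is at most
$$r\varepsilon^{-r}\delta^{r-1}=r2^{1-r}\varepsilon^{r-2}\le1.$$
We may therefore apply Lemma \ref{norm}. In the resulting extension, the elements of $H$ become symmetries, and the image $y$ of $\delta t$ satisfies $\|x-y\|\le\varepsilon$.
\end{proof}

\section{An amenable supercommutative Banach algebra}\label{s3}

For a Banach algebra $A$, the projective tensor product $A\pt A$ carries the operations
$$x\cdot(a\otimes b)=xa\otimes b,\quad (a\otimes b)\cdot x=a\otimes bx,\quad \pi(a\otimes b)=ab,\quad (a\otimes b)^\circ=b\otimes a.$$
A tensor $t$ is {\em symmetric} if $t^\circ=t$. An {\em approximate diagonal} is a net $(t_\lambda)$ in $A\pt A$ such that
$$x\cdot t_\lambda-t_\lambda\cdot x\to0\quad\mbox{and}\quad\pi(t_\lambda)x\to x$$
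for every $x\in A$. We do not include boundedness in this definition.

We can now prove the theorem from which all our examples will be derived. The indices $\alpha$ and $\beta$ in it belong to $\mathbb Z_2$.

\begin{theorem}\label{main}
There exist a nonzero separable supercommutative Banach algebra $A$ and sequences $(\Delta_n^0)$ and $(\Delta_n^1)$ in $A\pt A$ such that:
\begin{enumerate}
\item[{\rm (a)}] $A_0$ is the closed linear span of the products of two odd elements,
\item[{\rm (b)}] $\Delta_n^\beta$ is a convex combination of tensors $a\otimes b$ with $a,b\in A_\beta$ of norm at most $1$, and $(\Delta_n^\beta)^\circ=(-1)^\beta\Delta_n^\beta$,
\item[{\rm (c)}] $(\pi(\Delta_n^\beta))_n$ is an approximate identity for $A$, for each $\beta$,
\item[{\rm (d)}] $a\cdot\Delta_n^\beta-\Delta_n^{\alpha+\beta}\cdot a\to0$ for all $\alpha,\beta$ and all $a\in A_\alpha$.
\end{enumerate}
In particular, $\frac12(\Delta_n^0+\Delta_n^1)$ is an approximate diagonal bounded by $1$, so $A$ is amenable.
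\end{theorem}

\begin{proof}
We inductively construct a chain of extensions $B^{(1)}\subseteq B^{(2)}\subseteq\cdots$ in $\F$, together with odd elements $\theta_1,\theta_2,\dots$ of norm $1$ such that $\theta_1,\dots,\theta_{k_n}$ is a basis of the odd part of $B^{(n)}$. Let $B^{(1)}$ be the Grassmann algebra on one generator $\theta_1$. Given $B^{(n)}$, set $\varepsilon=2^{-n}$. Apply Lemma \ref{even} successively to each of the elements $\theta_i\theta_j$, $i,j\le k_n$, and then apply Lemma \ref{odd} to $\theta_1,\dots,\theta_{k_n}$. Call the result $B^{(n+1)}$, and extend the basis to its odd part. This algebra has two properties:
\begin{enumerate}
\item[1.] Each $\theta_i\theta_j$ with $i,j\le k_n$ is within $2^{-n}$ of a linear combination of symmetries.
\item[2.] There is an element $u_n=\frac1N\sum_{i=1}^Ne_if_i$, where $N$ and the odd elements $e_i,f_i$ of norm at most $1$ depend on $n$, such that
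\begin{equation}\label{un}
\|\theta_j-u_n\theta_j\|\le2^{-n}\quad\mbox{for all $j\le k_n$.}
\end{equation}
\end{enumerate}

Let $B$ be the completion of $\bigcup_nB^{(n)}$. The isometry $\sigma$ extends to $B$, which is thus a separable supercommutative Banach algebra. Its odd part $B_1$ is the closed linear span of the $\theta_j$. Let $A_1=B_1$, let $A_0$ be the closed linear span of all $\theta_i\theta_j$, and let $A=A_0\oplus A_1$. Then $A$ is a nonzero closed ideal of $B$ and satisfies (a). The elements $u_n$ belong to $A_0$ and have norm at most $1$. Since the $\theta_j$ generate $A$ as a Banach algebra, \eqref{un} shows that $(u_n)$ is an approximate identity for $A$.

By property 1, there are finite groups $H_1\subseteq H_2\subseteq\cdots$ of symmetries of $B$ such that $A_0$ lies in the closed linear span of $\bigcup_mH_m$. Define contractions $\Omega_m$ on $A\pt A$ by
$$\Omega_m(a\otimes b)=\frac1{|H_m|}\sum_{h\in H_m}ha\otimes hb.$$
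They commute with the two module actions and with the flip $t\mapsto t^\circ$, and they satisfy $\pi\Omega_m=\pi$. Moreover, $\Omega_m(za\otimes b)=\Omega_m(a\otimes zb)$ for every $z$ in the linear span of $H_m$. Let us write $t\equiv t'$ if $\Omega_m(t-t')\to0$ as $m\to\infty$. By approximation, we obtain
\begin{equation}\label{bal}
za\otimes b\equiv a\otimes zb\quad\mbox{for all $z\in A_0$ and $a,b\in A$.}
\end{equation}

Fix $n$, write $u=u_n=\frac1N\sum_{i=1}^Ne_if_i$, and set
$$v=\frac1{2N}\sum_{i=1}^N(e_i\otimes f_i-f_i\otimes e_i).$$
Then $\|v\|\le1$, $v^\circ=-v$, and, since odd elements anticommute, $\pi(v)=u$. If $\theta,e,f$ are odd, then \eqref{bal}, applied to $z=\theta e$ and to $z=f\theta$, gives
$$u\theta e\otimes f\equiv u\otimes\theta ef\quad\mbox{and}\quad e\otimes f\theta u\equiv ef\theta\otimes u.$$
Summing over the terms of $v$, we get $(u\theta)\cdot v\equiv(u\otimes u)\cdot\theta$ and $v\cdot(u\theta)\equiv\theta\cdot(u\otimes u)$. Hence
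\begin{equation}\label{swap}
\theta\cdot v-(u\otimes u)\cdot\theta\equiv(\theta-u\theta)\cdot v
\quad\mbox{and}\quad
\theta\cdot(u\otimes u)-v\cdot\theta\equiv v\cdot(u\theta-\theta).
\end{equation}
For $\theta=\theta_j$ with $j\le k_n$, both right-hand sides in \eqref{swap} have norm at most $2^{-n}$. We can therefore choose $m$, depending on $n$, so that
$$\Delta_n^0=\Omega_m(u\otimes u)\quad\mbox{and}\quad\Delta_n^1=\Omega_m(v)$$
satisfy
\begin{equation}\label{est}
\|\theta_j\cdot\Delta_n^\beta-\Delta_n^{1+\beta}\cdot\theta_j\|\le2^{1-n}\quad\mbox{for all $j\le k_n$ and $\beta\in\mathbb Z_2$.}
\end{equation}

Condition (b) holds by construction, and (c) holds because $\pi(\Delta_n^0)=u_n^2$ and $\pi(\Delta_n^1)=u_n$. As the two sequences are bounded, \eqref{est} implies (d) for $\alpha=1$. For odd $\theta$ and $\eta$, we then have
$$\theta\eta\cdot\Delta_n^\beta-\Delta_n^\beta\cdot\theta\eta
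=\theta\cdot\bigl(\eta\cdot\Delta_n^\beta-\Delta_n^{1+\beta}\cdot\eta\bigr)+\bigl(\theta\cdot\Delta_n^{1+\beta}-\Delta_n^\beta\cdot\theta\bigr)\cdot\eta\to0.$$
In view of (a), this proves (d) for $\alpha=0$.
\end{proof}

From now on, $A$ denotes the algebra constructed in this proof.

\begin{remark}\label{four}
Since $A\ne\{0\}$ has an approximate identity lying in $A_0$, we have $A_0\ne\{0\}$, and then also $A_0A_0\ne\{0\}$. By (a), there exist odd elements $\xi_1,\xi_2,\xi_3,\xi_4$ such that
\begin{equation}\label{xi}
\xi_1\xi_2\xi_3\xi_4\ne0.
\end{equation}
We fix them for the rest of the paper. In particular, $A$ is not commutative, although it satisfies the identity $[[x,y],z]=0$ by \eqref{sc}. Each $u_n$ is a linear combination of commutators, so the ideal generated by the commutators is dense in $A$.
\end{remark}

\begin{remark}
The commutative Banach algebra $A_0$ is the closed linear span of elements of square zero, and is therefore radical. Since $x^n=x_0^n+nx_0^{n-1}x_1$, the algebra $A$ is radical too. Also, $A_0$ is contractively complemented in $A$, so $(\Delta_n^0)$ is a bounded approximate diagonal for $A_0$. Theorem \ref{main} thus contains Read's theorem \cite{Re} on the existence of a nonzero commutative radical amenable Banach algebra.
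\end{remark}

\section{Jordan and Lie derivations}\label{s4}

The next theorem shows that symmetry cannot be omitted from the hypotheses of \cite[Theorems 6.2 and 9.2]{J2}.

\begin{theorem}\label{der}
Define continuous linear maps $D,L:A\to A$ on the amenable Banach algebra $A$ by
$$D(x)=x_1\quad\mbox{and}\quad L(x)=2x_0+x_1.$$
Then:
\begin{enumerate}
\item[1.] $D$ is a Jordan derivation that is not a derivation.
\item[2.] $L$ is a Lie derivation that is not standard. More precisely, if $X$ is any $A$-bimodule containing $A$, then $L$ is not the sum of a derivation $A\to X$ and a linear map $A\to X$ vanishing on commutators, whether these maps are continuous or not.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{sc}, $D(x^2)=2x_0x_1=D(x)x+xD(x)$. However, $D(\xi_1\xi_2)=0$, whereas $D(\xi_1)\xi_2+\xi_1D(\xi_2)=2\xi_1\xi_2\ne0$.

2. By \eqref{sc}, $L([x,y])=4x_1y_1=[L(x),y]+[x,L(y)]$. Suppose that a derivation $d:A\to X$ agrees with $L$ on commutators. If $\theta$ and $\eta$ are odd, then $\theta\eta=\frac12[\theta,\eta]$, and so $d(\theta\eta)=2\theta\eta$. This applies to $z=\xi_1\xi_2$, to $z'=\xi_3\xi_4$, and to $zz'=\xi_1(\xi_2\xi_3\xi_4)$. Therefore,
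$$2zz'=d(zz')=d(z)z'+zd(z')=4zz',$$
which contradicts \eqref{xi}.
\end{proof}

There is a parallel statement for Jordan homomorphisms, i.e., linear maps preserving squares. Such a map $\varphi$ is said to be the {\em sum of a homomorphism and an antihomomorphism} if $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a homomorphism, $\varphi_2$ is an antihomomorphism, and their ranges annihilate each other. Bre\v sar and Zelmanov \cite{BZ} proved that this is the case for every Jordan epimorphism defined on a unital algebra that equals its commutator ideal. By Remark \ref{four} and the following corollary, the hypotheses cannot be replaced by a bounded approximate identity and a dense commutator ideal.

\begin{corollary}
The map $\varphi(x)=x_0+2x_1$ is a continuous Jordan automorphism of $A$ that is not the sum of a homomorphism and an antihomomorphism.
\end{corollary}

\begin{proof}
By \eqref{sc}, the bijection $\varphi$ preserves squares. As in \cite[Section 3]{B}, consider
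$$\{x,y\}=\varphi(xy)-\varphi(x)\varphi(y)\quad\mbox{and}\quad\langle x,y\rangle=\varphi(xy)-\varphi(y)\varphi(x).$$
A decomposition $\varphi=\varphi_1+\varphi_2$ would give $\{x,y\}=\varphi_2([x,y])$ and $\langle x,y\rangle=\varphi_1([x,y])$, and hence $\{\xi_1,\xi_2\}\langle\xi_3,\xi_4\rangle=0$. But $\{\xi_1,\xi_2\}=-3\xi_1\xi_2$ and $\langle\xi_3,\xi_4\rangle=5\xi_3\xi_4$, so this is impossible by \eqref{xi}.
\end{proof}

We also see that amenability is not determined by the norm and the Jordan product.

\begin{corollary}
The amenable Banach algebra $A$ is isometrically Jordan isomorphic to a commutative Banach algebra that is not even weakly amenable.
\end{corollary}

\begin{proof}
Let $A'$ be the Banach space $A$ with the product
$$x\bullet y=\tfrac12(xy+yx)=x_0y_0+x_0y_1+x_1y_0.$$
This is the associative product of the split extension of $A_0$ by the module $A_1$, with $A_1\bullet A_1=\{0\}$. Hence $A'$ is a commutative Banach algebra, and the identity map $A\to A'$ is an isometric Jordan isomorphism. By Theorem \ref{der}, $D$ is a nonzero continuous derivation of $A'$. A weakly amenable commutative Banach algebra has no nonzero continuous derivations into commutative Banach bimodules \cite{BCD}, so $A'$ is not weakly amenable.
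\end{proof}

One might suspect that Theorem \ref{der} is a peculiarity of radical algebras. We will now pass to a semisimple algebra. Here a bimodule other than the algebra itself is unavoidable in the Jordan case, by \cite{S}. Two standard facts will be used; see \cite[Section 2.3]{Ru2}.
\begin{enumerate}
\item[(F1)] If $I$ is a closed ideal of a Banach algebra $R$, and both $I$ and $R/I$ are amenable, then $R$ is amenable.
\item[(F2)] The $c_0$-sum of a sequence of Banach algebras that have approximate diagonals with a common bound is amenable.
\end{enumerate}
We write $\mathcal L(F)$ for the algebra of operators on a finite-dimensional normed space $F$. In the next lemma, a diagonal is obtained from a finite irreducible group of operators, as in \cite{GJW}.

\begin{lemma}\label{emb}
For every $B\in\F$, there exist a finite-dimensional normed space $F$, an isometric (not necessarily unital) homomorphism $\rho:B\to\mathcal L(F)$, and a tensor $t\in\mathcal L(F)\pt\mathcal L(F)$ such that $\|t\|\le1$, $\pi(t)=1$, and $x\cdot t=t\cdot x$ for all $x\in\mathcal L(F)$.
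\end{lemma}

\begin{proof}
Let $b_1,\dots,b_r$ be a basis of $B$, let $p>r$ be an odd prime, and let $\omega=e^{2\pi i/p}$. Let $F$ be the space of complex functions on $\mathbb Z_p^2$, with its usual inner product $(\,\cdot\mid\cdot\,)$. The operators
$$(gh)(x,y)=\omega^{c+\gamma x+\delta y}h(x-\alpha,y-\beta),\qquad\alpha,\beta,\gamma,\delta,c\in\mathbb Z_p,$$
form a finite group $G$. Its linear span is an algebra containing all translations and all multiplication operators, and therefore contains every operator on $F$.

For $j=1,\dots,r$, let $v_j$ be $(p-1)^{-1/2}$ times the characteristic function of the set $\{(s,js^2):s\ne0\}$. These sets are disjoint, so the $v_j$ are orthonormal. We claim that
\begin{equation}\label{gauss}
|(gv_j\mid v_k)|\le\frac{\sqrt p+1}{p-1}
\end{equation}
for all $j,k$ and every nonscalar $g\in G$. If $(\alpha,\beta)\ne(0,0)$, then $js^2+\beta-k(s+\alpha)^2$ is a nonzero polynomial in $s$. The supports of $gv_j$ and $v_k$ thus have at most two points in common, which gives \eqref{gauss}. If $(\alpha,\beta)=(0,0)$, then $(\gamma,\delta)\ne(0,0)$. The inner product is then $0$ for $j\ne k$, and for $j=k$ its absolute value is $(p-1)^{-1}|\sum_{s\ne0}\omega^{\gamma s+\delta js^2}|$. The corresponding sum over all $s\in\mathbb Z_p$ is either $0$ or a Gauss sum of absolute value $\sqrt p$, so \eqref{gauss} holds again.

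Define linear maps $\iota:B\to F$ and $Q:F\to B$ by $\iota(b_j)=v_j$ and $Q(h)=\sum_j(h\mid v_j)b_j$. Then $Q\iota$ is the identity. The numbers $(gv_j\mid v_k)$ are the matrix entries of $Qg\iota$ in a basis that does not depend on $p$. By \eqref{gauss}, we can choose $p$ so large that $Qg\iota$ is a contraction on $B$ for every $g\in G$. Now give $F$ the norm
$$\|h\|=\max_{g\in G}\|Q(gh)\|.$$
This is indeed a norm, since $G$ spans all operators. The elements of $G$ are isometries, $\iota$ is an isometry, and $Q$ is a contraction. Hence $\rho(b)h=\iota(bQ(h))$ defines a contractive homomorphism, which is isometric because $\rho(b)\iota(1)=\iota(b)$. Finally, $t=|G|^{-1}\sum_{g\in G}g\otimes g^{-1}$ satisfies $\|t\|\le1$, $\pi(t)=1$, and $x\cdot t=t\cdot x$ for all $x\in G$, and hence for all $x\in\mathcal L(F)$.
\end{proof}

\begin{theorem}\label{ss}
There exist a separable, unital, semisimple, amenable Banach algebra $R$ and a Banach $R$-bimodule $X$ such that some continuous Jordan derivation $R\to X$ is not a derivation and some continuous Lie derivation $R\to X$ is not standard.
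\end{theorem}

\begin{proof}
Let $B^{(n)}$ and $B$ be as in the proof of Theorem \ref{main}, and let $\rho_n:B^{(n)}\to\mathcal L(F_n)$ be given by Lemma \ref{emb}. Denote by $M$ the $\ell^\infty$-sum and by $I$ the $c_0$-sum of the algebras $\mathcal L(F_n)$. By (F2), $I$ is amenable. For $b\in B^{(k)}$, set
$$\Theta(b)=(0,\dots,0,\rho_k(b),\rho_{k+1}(b),\dots)+I\in M/I.$$
This does not depend on $k$. The norm of $M/I$ is the upper limit of the norms of the coordinates, so $\Theta$ extends to an isometric homomorphism $B\to M/I$.

Let $J$ be the preimage of $\Theta(A)$ in $M$. It is a separable closed subalgebra with $J/I\cong A$. Since $A$ has no unity, $1\notin J$. Set $R=J+\C1$. Then $R/I$ is isomorphic to the unitization $A^\#$ of $A$, and we let $q:R\to A^\#$ be the corresponding continuous epimorphism. Two applications of (F1) show that $R$ is amenable. The coordinate maps $R\to\mathcal L(F_n)$ are surjective and separate points, so $R$ is semisimple.

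Let $X$ be $A$, regarded as an $R$-bimodule through $q$. Extend $D$ and $L$ to $A^\#$ by $D(1)=L(1)=0$. Then $Dq:R\to X$ is a continuous Jordan derivation and $Lq:R\to X$ is a continuous Lie derivation. Since $q$ is surjective, $Dq$ is not a derivation.

Suppose that a derivation $d:R\to X$ agrees with $Lq$ on commutators. Every element $(x_n)\in I$ is the product of $(\|x_n\|^{1/2}1)\in I$ and another element of $I$. As $IX=XI=\{0\}$, it follows that $d(I)=\{0\}$. Hence $d$ induces a derivation $A^\#\to A$ that agrees with $L$ on commutators, contrary to Theorem \ref{der}.
\end{proof}

\section{Symmetric approximate diagonals}\label{s5}

A Banach algebra is called {\em symmetrically pseudo-amenable} if it has an approximate diagonal, possibly unbounded, consisting of symmetric tensors. Ghahramani and Zamani \cite[Section 3]{GZ1} asked whether a Banach algebra that is both amenable and symmetrically pseudo-amenable must be symmetrically amenable. We will obtain a counterexample from the Grassmann envelopes of matrix superalgebras, well known in the theory of polynomial identities, with $A$ in place of the Grassmann algebra.

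Let $r\ge2$. For $1\le i\le2r-1$, define the parity $|i|\in\mathbb Z_2$ to be $0$ if $i\le r$ and $1$ if $i>r$. Let $\Gamma_r$ be the algebra of all $(2r-1)\times(2r-1)$ matrices $(a_{ij})$ with $a_{ij}\in A_{|i|+|j|}$. It is a Banach algebra under the norm $\max_j\sum_i\|a_{ij}\|$. We write $aE_{ij}$ for the matrix with $a$ in position $(i,j)$ and zeros elsewhere.

\begin{lemma}\label{env}
The algebra $\Gamma_r$ has the following properties:
\begin{enumerate}
\item[1.] It is symmetrically amenable.
\item[2.] It has an approximate diagonal bounded by $2$.
\item[3.] Every approximate diagonal $(t_\lambda)$ consisting of symmetric tensors has $\sup_\lambda\|t_\lambda\|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in A\pt A$, denote by $t[ij,kl]\in\Gamma_r\pt\Gamma_r$ its image under the contraction
$$a\otimes b\mapsto a_{|i|+|j|}E_{ij}\otimes b_{|k|+|l|}E_{kl}.$$
For each $j$, set
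$$T_n^j=\sum_{i=1}^{2r-1}\Delta_n^{|i|+|j|}[ij,ji].$$
By Theorem \ref{main}(c), the diagonal matrices $\pi(T_n^j)$ form an approximate identity. If $x=aE_{kl}\in\Gamma_r$, then Theorem \ref{main}(d) gives
$$x\cdot T_n^j-T_n^j\cdot x=\bigl(a\cdot\Delta_n^{|l|+|j|}-\Delta_n^{|k|+|j|}\cdot a\bigr)[kj,jl]\to0.$$
Consequently, $\bigl(\sum_jc_jT_n^j\bigr)_n$ is a bounded approximate diagonal whenever $\sum_jc_j=1$.

1. Take $c_j=(-1)^{|j|}$. By Theorem \ref{main}(b),
$$\bigl((-1)^{|j|}\Delta_n^{|i|+|j|}[ij,ji]\bigr)^\circ=(-1)^{|i|}\Delta_n^{|i|+|j|}[ji,ij],$$
so $\sum_jc_jT_n^j$ is symmetric.

2. Take $c_j=1/r$ for $j\le r$ and $c_j=0$ for $j>r$. Let $I_\beta$ be the set of indices of parity $\beta$. By Theorem \ref{main}(b), it suffices to show that
\begin{equation}\label{avg}
\Bigl\|\frac1r\sum_{i\in I_\beta}\sum_{j=1}^raE_{ij}\otimes bE_{ji}\Bigr\|\le1
\end{equation}
for each $\beta$ and all $a,b\in A_\beta$ of norm at most $1$. The tensor in \eqref{avg} is the average of
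$$\Bigl(\sum_{i\in I_\beta}\varepsilon_iaE_{i\kappa(i)}\Bigr)\otimes\Bigl(\sum_{i\in I_\beta}\varepsilon_ibE_{\kappa(i)i}\Bigr)$$
over all signs $\varepsilon_i=\pm1$ and all injections $\kappa:I_\beta\to\{1,\dots,r\}$. Each factor has at most one nonzero entry in every column, and so has norm at most $1$.

3. Let $\Phi_\lambda(x)$ be the image of $t_\lambda$ under $a\otimes b\mapsto axb$. Then $\|\Phi_\lambda(x)\|\le\|t_\lambda\|\,\|x\|$. Since $t_\lambda$ is symmetric, $\Phi_\lambda([x,y])$ is the image of $y\cdot t_\lambda-t_\lambda\cdot y$ under $a\otimes b\mapsto bxa$. Hence
\begin{equation}\label{comm}
\Phi_\lambda([x,y])\to0\quad\mbox{for all $x,y\in\Gamma_r$.}
\end{equation}
Write $z=\xi_1\xi_2\xi_3\xi_4$. We have
\begin{align*}
[\xi_1\xi_2E_{1i},\,\xi_3\xi_4E_{i1}]&=zE_{11}-zE_{ii}\quad\mbox{for $i\le r$,}\\
[\xi_1E_{1i},\,\xi_2\xi_3\xi_4E_{i1}]&=zE_{11}+zE_{ii}\quad\mbox{for $i>r$.}
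\end{align*}
Modulo the linear span of commutators, $x=\sum_{i=1}^rzE_{ii}$ is therefore equal to $rzE_{11}$, and $y=\sum_{i=1}^{2r-1}zE_{ii}$ is equal to $zE_{11}$. By \eqref{comm}, $\Phi_\lambda(x-ry)\to0$. As $y$ is central, $\Phi_\lambda(y)=\pi(t_\lambda)y\to y$. Thus $\Phi_\lambda(x)\to ry$, and the assertion follows from $\|x\|=\|y\|=\|z\|\ne0$.
\end{proof}

\begin{theorem}
The $c_0$-sum $\Gamma$ of the algebras $\Gamma_r$, $r\ge2$, is amenable and symmetrically pseudo-amenable, but not symmetrically amenable.
\end{theorem}

\begin{proof}
Amenability follows from (F2) and the second statement of Lemma \ref{env}. A $c_0$-sum of symmetrically pseudo-amenable Banach algebras is symmetrically pseudo-amenable \cite[Proposition 3.6]{GZ1}, so $\Gamma$ has this property by the first statement. A bounded symmetric approximate diagonal for $\Gamma$ would project to symmetric approximate diagonals for all $\Gamma_r$ with a common bound, which the third statement rules out.
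\end{proof}

The algebra $A$ is not finitely generated as a Banach algebra. Indeed, if it had $k$ generators, then every product of $k+1$ odd elements would vanish, and $A_0$ would be nilpotent. It would be interesting to know whether a finitely generated amenable Banach algebra can have a continuous Lie derivation into a Banach bimodule that is not standard.

\end{document}
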